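# Complete Kneser transversals of cyclic polytopes: a short proof and an exact formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chappelon, Martínez-Sandoval, Montejano, Montejano and Ramírez Alfonsín bounded the largest number $\zeta(k,d,\lambda)$ of vertices of a cyclic polytope with a complete Kneser transversal, and found its asymptotics in $k$. We give a short self-contained proof, using one exchange in a minimum-weight matching and one count of the roots of a polynomial. The same proof determines $\zeta(k,d,\lambda)$ exactly.

## 1. Introduction

Let $k\ge1$ and $1\le\lambda\le d$ be integers. A *complete Kneser transversal* of a finite set $Y\subset\mathbb R^d$ is a $(d-\lambda)$-flat that contains $d-\lambda+1$ points of $Y$ and meets the convex hull of every $k$-subset of $Y$. Let $\zeta(k,d,\lambda)$ be the largest size of a set of points on the moment curve $\gamma(x)=(x,x^2,\dots,x^d)$ that has such a transversal. Throughout, put

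$$
c=\lambda-1,\qquad h=\lceil d/2\rceil,\qquad s=h-c,\qquad \alpha=c/h .
$$

The *non-trivial range* is $\alpha<1$, or equivalently $s\ge1$.

### Previous results

The main theorem of Chappelon et al. is the following.

**Theorem A** ([3, Theorems 1.3 and 3.1]). *If $\alpha<1$, then*

$$
\lim_{k\to\infty}\frac{\zeta(k,d,\lambda)}{k}=2-\alpha .
$$

*More precisely, $z\le\zeta(k,d,\lambda)\le Z$, where, with $\beta_j=(j+\lambda-1)/2$,*

$$
\begin{aligned}
z&=d-\lambda+1+\max_{\substack{\lambda+1\le j\le d-\lambda+2\\ j+\lambda\text{ odd}}}
\left(j\left\lfloor\frac{k-1}{\beta_j}\right\rfloor+\big((k-1)\bmod\beta_j\big)\right),\\
Z&=d-\lambda+1+\lfloor(2-\alpha)(k-1)\rfloor .
\end{aligned}
$$

The problem is a discrete version of one studied by Arocha, Bracho, Montejano and Ramírez Alfonsín [1], and the upper bound is applied to that problem in [4]. I know of no other proof of Theorem A and no sharper general bounds.

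The proof in [3] starts from the theorems of Radon and Carathéodory and the circuits of the alternating oriented matroid. It then passes through seven propositions. These include an inductive analysis of the parity blocks of a special set family and an auxiliary integer optimization problem.

### What is new

We prove the following stronger statement directly.

**Theorem 1.** *Let $s\ge1$, and let $e\ge0$ be an integer. A set of $d-\lambda+k+e$ points on the moment curve has a complete Kneser transversal if and only if*

$$
e+c\,\lceil e/s\rceil\le k-1. \tag{1}
$$

Section 2 contains the whole proof. The only convexity result it uses is that a point outside a polytope can be strictly separated from it. In Section 3 we read off Theorem A and the exact value

$$
\boxed{\ \zeta(k,d,\lambda)=d-\lambda+k+qs+\max(0,\,r-c)\ } \tag{2}
$$

where $k-1=qh+r$ and $0\le r<h$.

The passage from hyperplanes to polynomials is classical in the study of cyclic polytopes (see Gale [5]), as are augmenting paths in matching theory (see Berge [2]). From [3] we keep the ideas of counting points in the gaps between the spanning points of the flat, and of arranging these gaps cyclically. No result of [3] is assumed.

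## 2. Proof of Theorem 1

Write the point set as $\gamma(X)$ with $X\subset\mathbb R$. Any $d+1$ points of the curve are affinely independent, by the Vandermonde determinant. So the candidate flats are $\operatorname{aff}\gamma(T)$, where $T\subseteq X$ and $|T|=d-c$. The number of other points is

$$
N=|X\setminus T|=k-1+e .
$$

A flat $L$ misses the convex hull of a finite set $K$ exactly when some affine function is zero on $L$ and positive on $K$. To see this, project along $L$ and separate the resulting point from the image of $\operatorname{conv}K$. On the moment curve, the affine functions are the polynomials of degree at most $d$. Hence $T$ spans a transversal if and only if

> $(*)$ every polynomial of degree at most $d$ that vanishes on $T$ is positive at no more than $k-1$ points of $X$.

Let $P(x)=\prod_{t\in T}(x-t)$. The polynomials in $(*)$ are the products $PQ$ with $\deg Q\le c$.

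### Necessity of (1)

Suppose that $T$ satisfies $(*)$. On the circle $\mathbb R\cup\{\infty\}$, mark the points of $T$, and also mark $\infty$ if $d$ is odd. The marked points are the vertices of a cycle of length $2h-c=c+2s$, whose edges are the open arcs between consecutive marks. Let the weight of an edge be the number of points of $X$ in it. The total weight is $N$.

Choose a matching $M$ with $s$ edges whose weight $w$ is as small as possible. Let $b$ be the weight of its heaviest edge.

*First, $w\ge e$.* The matching leaves $c$ vertices uncovered. Let $Q$ be the product of $x-t$ over the uncovered $t\in T$. Then $PQ$ changes sign exactly at the covered points of $T$, that is, exactly on entering or leaving an edge of $M$. So one of $\pm PQ$ is positive at all $N-w$ points of $X$ in the other edges. By $(*)$, we have $N-w\le k-1$. Thus $w\ge e$, and therefore $b\ge\lceil e/s\rceil$.

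*Second, $N\ge 2w+cb$.* Delete a heaviest edge from $M$ to get a matching $M'$ of weight $w-b$. Its $c+2$ uncovered vertices cut the cycle into $c+2$ paths. Each path alternates between edges outside and inside $M'$, beginning and ending outside. Exchanging the two kinds of edges on any one path turns $M'$ into a matching with $s$ edges. By minimality of $w$, this increases the weight by at least $b$.

The paths partition the edges. So these $c+2$ increases add up to the weight outside $M'$ minus the weight of $M'$. Hence

$$
N-2(w-b)\ge(c+2)b,
$$

which is the claim.

Together the two claims give

$$
k-1+e=N\ge 2w+cb\ge 2e+c\lceil e/s\rceil,
$$

and this is (1).

### Sufficiency of (1)

Put $p=\lceil e/s\rceil$ and write $e=u_1+\dots+u_p$ with integers $1\le u_i\le s$.

A set $T$ of size $d-c$ cuts the real line into $d-c+1\ge c+2s$ open intervals. By choosing the positions of $T$ within $X$, we can distribute the $N$ other points among these intervals in any way we like. For each $i$, place one point in each of the first $c+2u_i$ intervals, and call these points the $i$-th *layer*. The layers are disjoint and use $cp+2e$ points, which is at most $N$ by (1). Place the remaining points anywhere.

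Let $\deg Q\le c$. We claim that $PQ\le0$ at $u_i$ or more points of the $i$-th layer. Otherwise, among the $c+2u_i-1$ pairs of consecutive points of the layer, at least

$$
(c+2u_i-1)-2(u_i-1)=c+1
$$

have $PQ>0$ at both points. The polynomial $P$ has opposite signs at the two points of such a pair, so $Q$ does too. Then $Q$ is a non-zero polynomial with at least $c+1$ roots, which is impossible.

Summing over the layers, $PQ\le0$ at $e$ or more points of $X\setminus T$. So $PQ$ is positive at no more than $N-e=k-1$ points of $X$, and $(*)$ holds. $\qquad\blacksquare$

## 3. Theorem A and the exact formula

By Theorem 1, $\zeta(k,d,\lambda)=d-\lambda+k+E$, where $E$ is the largest integer $e\ge0$ satisfying (1).

**The upper bound.** Dropping the ceiling in (1) gives $E\le(k-1)s/h=(1-\alpha)(k-1)$. Since $E$ is an integer, $\zeta\le Z$.

**The lower bound.** The indices in the definition of $z$ are $j=c+2u$ with $1\le u\le s$, and then $\beta_j=c+u$. Put $a=\lfloor(k-1)/(c+u)\rfloor$. The term indexed by $j$ equals $k-1+au$. The integer $e=au$ satisfies (1), because

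$$
au+c\lceil au/s\rceil\le a(u+c)\le k-1 .
$$

Hence $\zeta\ge z$.

**Formula (2) and the limit.** The left side of (1) increases with $e$. It equals $qh$ at $e=qs$, and it equals $qh+c+i$ at $e=qs+i$ for $1\le i\le s$. Since $k-1=qh+r$ with $0\le r<c+s$, we get $E=qs+\max(0,r-c)$. This is (2). In particular, $\zeta/k\to1+s/h=2-\alpha$ as $k\to\infty$. $\qquad\blacksquare$

Both bounds in Theorem A can be strict at once. For $(k,d,\lambda)=(10,11,3)$ we have $z=22$, $\zeta=23$ and $Z=24$.

## 4. Complements for arbitrary point sets

This section is not needed for the results above. Let $m^*(k,d,\lambda)$ be the largest $n$ such that every set of $n$ points in $\mathbb R^d$ has a complete Kneser transversal. Since $m^*\le\zeta$, formula (2) sharpens the bound $m^*\le Z$ of [3, Corollary 3.5]. Two further results of [3] take only a few lines in the same language.

**The trivial range** ([3, Theorem 1.2]). *If $\alpha\ge1$, then $m^*=\zeta=d-\lambda+k$.*

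Here $\deg P^2=2(d-c)\le d$. Applying $(*)$ to $P^2$ gives $|X\setminus T|\le k-1$, so $\zeta\le d-\lambda+k$. Conversely, in any set of $d-\lambda+k$ points, every subset of size $d-\lambda+1$ meets every $k$-subset. $\qquad\blacksquare$

**The general lower bound** ([3, Theorem 1.1]). *If $\alpha<1$ and $k>\lambda$, then $m^*\ge d-\lambda+k+1$.*

This is the Radon argument of [3] in condensed form. Let $|Y|=d-\lambda+k+1\ge d+2$. Take a non-zero affine dependence $(a_y)_{y\in Y}$ supported on at most $d+2$ points. After a possible change of sign, at most $\lfloor d/2\rfloor+1\le d-\lambda+1$ coefficients are negative.

Choose $S\subset Y$ of size $d-\lambda+1$ that contains all points with negative coefficient and omits some point with positive coefficient. Let $L$ be a $(d-\lambda)$-flat through $S$. The only $k$-subset disjoint from $S$ is $Y\setminus S$. If $L$ missed its convex hull, some affine function $f$ would vanish on $S$ and be positive on $Y\setminus S$. Then $0=\sum_y a_yf(y)>0$, a contradiction. $\qquad\blacksquare$
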